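\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\dHC}{\mbox{\rm d-}\mathcal{HC}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Extending disjoint hypercyclic families]{An Elementary Proof of the Extension Theorem for Disjoint Hypercyclic Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Martin and Sanders proved that a finite family of disjoint hypercyclic operators on a Banach space can always be enlarged by one more operator. They also showed that the new operator can be found in any non-empty open set of the strong operator topology, and can be required to keep a given countable, linearly independent set of disjoint hypercyclic vectors. We give a short proof that uses only the Hahn--Banach and Baire theorems and quotes nothing from linear dynamics, not even the existence of mixing operators. The proof also shows that linear independence is unnecessary.
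\end{abstract}

\maketitle

\section{Introduction}

Disjoint hypercyclicity, which is due to Bernal \cite{BG2} and to B\`es and Peris \cite{BeP}, asks for a single vector whose orbits under several operators behave independently. Throughout, $X$ is a separable infinite dimensional Banach space over $\F=\mathbb{R}$ or $\mathbb{C}$. We write $\mathcal{B}(X)$ for its algebra of bounded operators and SOT for the strong operator topology. An operator $B\in\mathcal{B}(X)$ is \textit{mixing} if, for any non-empty open sets $U,V\subseteq X$, the set $B^n(U)$ meets $V$ for all large $n$.

\begin{definition}
Let $N\ge1$ and $T_1,\dots,T_N\in\mathcal{B}(X)$. We denote by $\dHC(T_1,\dots,T_N)$ the set of all $f\in X$ for which
\[
\{(T_1^nf,\dots,T_N^nf):n\in\N\}
\]
is dense in $X^N$. The operators are \textit{d-hypercyclic} if $\dHC(T_1,\dots,T_N)$ is non-empty, and \textit{densely d-hypercyclic} if it is dense. For $N=1$ this is ordinary hypercyclicity.
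\end{definition}

Every such space $X$ carries d-hypercyclic families of every finite length; see Shkarin \cite{Shk} for a short proof by conjugation. Salas \cite[Question 3]{Sa2} asked whether a given family can be continued.

\begin{question}\label{Q}
If $T_1,\dots,T_N$ are d-hypercyclic, is there an operator $T$ such that $T_1,\dots,T_N,T$ are d-hypercyclic?
\end{question}

Martin and Sanders \cite[Theorem 2.1]{MaSa} answered Question \ref{Q} affirmatively, and showed that the suitable operators $T$ are SOT-dense. Their $T$ is a conjugate of a mixing operator, and their proof imports three theorems:
\begin{enumerate}
\item[(a)] $X$ supports a mixing operator (Ansari \cite{A}, Bernal \cite{BG1}, Grivaux \cite{Gri2});
\item[(b)] the conjugates of a hypercyclic operator are SOT-dense (B\`es and Chan \cite{BeCh});
\item[(c)] any countable, dense, linearly independent set is mapped onto any other by an isomorphism arbitrarily close to the identity (Grivaux \cite{Gri1}).
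\end{enumerate}

Later, Bayart, Grivaux, Matheron and Menet \cite{BGMM} proved an extension theorem for disjoint frequent hypercyclicity, on spaces that support a hereditarily frequently hypercyclic operator. Li and Liao \cite{LiLi} studied typical operators in closed balls of $\mathcal{B}(\ell_p)$, $1<p<\infty$, and showed that a typical operator is disjoint from a given one, with one prescribed d-hypercyclic vector. They first approximate by a mixing operator and then conjugate it by an operator near the identity. We follow the same outline, but their approximation uses the coordinates of $\ell_p$.

In Section \ref{Sec}, we prove the theorem of Martin and Sanders without (a), (b) or (c). In place of (a) and (b), we write down a mixing operator inside a given SOT-open set, and check that it is mixing with one explicit polynomial. In place of (c), we conjugate by $x\mapsto x+\lambda(x)g$, where $\lambda$ is a fixed functional and $g$ is a small generic vector. Conjugation by finite rank perturbations of the identity appears in \cite{Shk}, \cite{SaSh} and \cite[Section 3]{MaSa}. The point here is that a single perturbation of rank one serves countably many vectors at once, whatever the linear relations among them.

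\section{Extending d-Hypercyclic Families}\label{Sec}

The following statement is \cite[Theorem 2.1]{MaSa}, with the hypothesis that $\mathcal{A}$ be linearly independent removed.

\begin{theorem}\label{Main}
Let $T_1,\dots,T_N\in\mathcal{B}(X)$, $N\ge1$, be d-hypercyclic, and let $\mathcal{A}$ be a countable subset of $\dHC(T_1,\dots,T_N)$. Then every non-empty SOT-open subset of $\mathcal{B}(X)$ contains a mixing operator $T$ such that
\[
\mathcal{A}\subseteq\dHC(T_1,\dots,T_N,T).
\]
\end{theorem}

We need one lemma. Its statement is known, since it follows from (a) and (b). The operator in its proof is the identity plus a backward shift, as in \cite{Sa1,A,BG1}. We view this operator as a translation, in the spirit of Chan and Shapiro \cite{ChSh}. Formula (\ref{rn}) then replaces the linear systems that are solved in the usual proofs of mixing (see \cite{Gri2} and \cite[Chapter 2]{BayMat}).

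\begin{lemma}\label{Mixing}
Every non-empty SOT-open subset of $\mathcal{B}(X)$ contains a mixing operator.
\end{lemma}

\begin{proof}
The SOT has a base consisting of the sets $\{T:Tx_i\in V_i \text{ for } 1\le i\le k\}$, where $x_1,\dots,x_k$ are linearly independent and $V_1,\dots,V_k$ are non-empty and open. Fix such a set. Finite dimensional subspaces of $X$ have empty interior, so we can pick $y_i\in V_i$, one after another, such that the vectors
\[
(e_0,e_1,\dots,e_{2k-1})=(y_1-x_1,\ x_1,\ \dots,\ y_k-x_k,\ x_k)
\]
are linearly independent. Choose $\lambda_0,\dots,\lambda_{2k-1}\in X^*$ with $\lambda_i(e_j)=\delta_{ij}$.

We continue this biorthogonal system by the Gram--Schmidt process. Fix a dense sequence in $X$. For $j=2k,2k+1,\dots$, let $z$ be its first term outside $\operatorname{span}\{e_0,\dots,e_{j-1}\}$. Choose $\lambda_j\in X^*$ vanishing on this span but not at $z$, scaled so that $\|\lambda_j\|\,\|e_{j-1}\|\le2^{-j}$, and put
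\[
e_j=\frac{1}{\lambda_j(z)}\Bigl(z-\sum_{i<j}\lambda_i(z)e_i\Bigr).
\]
Then $\lambda_i(e_j)=\delta_{ij}$ for all $i,j$. The span of the $e_j$ contains every term of the dense sequence, so it is dense. The bounded operator
\[
Bx=x+\sum_{j\ge1}\lambda_j(x)e_{j-1}
\]
satisfies $Be_0=e_0$ and $Be_j=e_j+e_{j-1}$ for $j\ge1$. In particular, $Bx_i=y_i\in V_i$, so $B$ lies in the given set.

To see that $B$ is mixing, define a linear map $J:\F[t]\to X$ on the basis of binomial polynomials by $J\binom{t}{j}=e_j$. It has dense range, and Pascal's rule $\binom{t+1}{j}=\binom{t}{j}+\binom{t}{j-1}$ shows that
\[
B\,J[p(t)]=J[p(t+1)]\qquad\text{for all }p\in\F[t].
\]
Given non-empty open sets $U,V\subseteq X$, take polynomials $p,q$ with $Jp\in U$ and $Jq\in V$, and an integer $d\ge1$ exceeding both degrees. Set
\begin{equation}\label{rn}
r_n(t)=\Bigl(1-\frac tn\Bigr)^d p(t)+\Bigl(\frac tn\Bigr)^d q(t-n),
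\end{equation}
so that
\[
r_n(t+n)=\Bigl(-\frac tn\Bigr)^d p(t+n)+\Bigl(1+\frac tn\Bigr)^d q(t).
\]
The coefficients of $q(t-n)$ and $p(t+n)$ are $O(n^{d-1})$. Hence $r_n(t)\to p(t)$ and $r_n(t+n)\to q(t)$ in the finite dimensional space of polynomials of degree less than $2d$, on which $J$ is continuous. For all large $n$ we therefore have $Jr_n\in U$ and $B^nJr_n=J[r_n(t+n)]\in V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Let $\mathcal{O}$ be a non-empty SOT-open set, and let $B\in\mathcal{O}$ be mixing. Each $f\in\mathcal{A}$ is nonzero, so the functionals vanishing at $f$ form a closed hyperplane of $X^*$. By Baire's theorem, some $\lambda\in X^*$ vanishes at no point of $\mathcal{A}$. For $g\in X$, put
\[
L_gx=x+\lambda(x)g.
\]
As $g\to0$, we have $L_g\to I$ in norm. So for all small $g$, the operator $L_g$ is invertible and $L_g^{-1}BL_g\in\mathcal{O}$.

Fix countable bases of non-empty open sets for $X^N$ and $X$. For $f\in\mathcal{A}$ and basic sets $U\subseteq X^N$ and $V\subseteq X$, consider the open set
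\[
G(f,U,V)=\{g\in X:(T_1^nf,\dots,T_N^nf,\,B^nL_gf)\in U\times V\text{ for some }n\in\N\}.
\]
This set is dense. Indeed, let $W\subseteq X$ be non-empty and open. Then $\{L_gf:g\in W\}=f+\lambda(f)W$ is non-empty and open, so its image under $B^n$ meets $V$ for all large $n$. Also $(T_1^nf,\dots,T_N^nf)\in U$ for infinitely many $n$, because this sequence is dense and $X^N$ has no isolated points. An integer $n$ with both properties shows that $W$ meets $G(f,U,V)$.

By Baire's theorem, we can choose $g$ in all of the countably many sets $G(f,U,V)$, and so small that $T=L_g^{-1}BL_g$ is defined and lies in $\mathcal{O}$. This conjugate of $B$ is mixing. For each $f\in\mathcal{A}$, the sequence $(T_1^nf,\dots,T_N^nf,B^nL_gf)$ is dense in $X^{N+1}$. Applying the homeomorphism $L_g^{-1}$ to the last coordinate, we see that $(T_1^nf,\dots,T_N^nf,T^nf)$ is dense as well.
\end{proof}

Taking a single vector for $\mathcal{A}$ answers Question \ref{Q}. Taking a countable dense set recovers another result of \cite{MaSa}.

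\begin{corollary}
If $T_1,\dots,T_N$ are densely d-hypercyclic, then the operators $T$ for which $T_1,\dots,T_N,T$ are densely d-hypercyclic form an SOT-dense set.
\end{corollary}

We close by noting that the same proof gives the two variants of Theorem \ref{Main} discussed in \cite[Section 2]{MaSa}.

\begin{remark}
Following Bernal and Jung \cite{BGJ}, call $f$ \textit{s-hypercyclic} for $T_1,\dots,T_N$ if the closure of $\{(T_1^nf,\dots,T_N^nf):n\in\N\}$ contains the diagonal of $X^N$. Since the diagonal has no isolated points, the sequence then enters every open set meeting the diagonal infinitely often. For a countable set $\mathcal{A}$ of such vectors, run the proof of Theorem \ref{Main} using only those $U$ that meet the diagonal. For each $f\in\mathcal{A}$, the closure of $\{(T_1^nf,\dots,T_N^nf,T^nf):n\in\N\}$ then contains every point $(x,\dots,x,y)$ with $x,y\in X$. In particular, $f$ is s-hypercyclic for the extended family.
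\end{remark}

\begin{remark}
Let $X$ be a separable infinite dimensional Fr\'echet space with a continuous norm $\|\cdot\|$, and let $(\rho_j)$ be an increasing sequence of seminorms defining its topology. Both proofs remain valid if all functionals are taken in the Banach space dual to $(X,\|\cdot\|)$. In Lemma \ref{Mixing}, scale $\lambda_j$ so that $\|\lambda_j\|\,\rho_j(e_{j-1})\le2^{-j}$, which makes $B$ continuous. In Theorem \ref{Main}, the formula
\[
L_g^{-1}x=x-\frac{\lambda(x)}{1+\lambda(g)}\,g
\]
shows that $L_g$ is invertible for $g$ near $0$, and that $L_g^{-1}BL_g\to B$ in the SOT as $g\to0$.
\end{remark}

\end{document}
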